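\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\kk}{\mathsf k}

\title{Exact Rates of Convergence for a Numerical Scheme for\\ Invariant Distributions of Constrained Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

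\begin{document}
\maketitle

\begin{abstract}
The invariant distribution of an obliquely reflected diffusion in a polyhedral cone can be approximated by weighted empirical measures of an Euler scheme with decreasing steps. Budhiraja, Chen and Rubenthaler proved almost sure convergence of this scheme, with a rate for a special class of test functions. Under their conditions on the model, and for nonincreasing steps, we determine the error to first order for every Lipschitz test function. It is the sum of a Gaussian fluctuation and an explicit bias, which contains a boundary term given by ladder heights of random walks. The best rate after $n$ steps is $n^{-1/4}$. For Gaussian noise the expansion holds for every continuous test function, and the rate holds for every Borel test function, of small exponential growth. No regularity at the corners is assumed for the Poisson equation: the contribution of the corners is controlled through the Lipschitz property of the Skorohod map. For reflected Brownian motion in an orthant and symmetric noise, the bias is a translation that can be removed at no cost.
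\end{abstract}

\section{Introduction}

The steady state of a heavily loaded queueing network is often studied through the invariant distribution of a reflected diffusion in a polyhedral cone. Closed formulas are rare, and methods based on the adjoint equation \cite{DH} become expensive as the dimension grows, so one turns to simulation. Budhiraja, Chen and Rubenthaler \cite{BCR} adapted the decreasing step Euler scheme of Lamberton and Pag\`es \cite{LP} to this setting. They proved that its weighted averages converge almost surely for continuous test functions of small exponential growth. They also obtained a rate for test functions $\cA\phi$, where $\cA$ is the generator, $\phi$ is smooth up to the corners, and both $\nabla\phi$ and $D^2\phi$ annihilate the direction of reflection on each face. These boundary conditions are overdetermined. They exclude even the mean of a reflected Brownian motion on the half line. The aim of this paper is to find the exact rate for general test functions.

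Without a boundary, the error of such schemes is well understood \cite{LP,PP}. For reflected Brownian motion in one dimension, Asmussen, Glynn and Pitman \cite{AGP} showed that a step $h$ produces an error of exact order $\sqrt h$. The constant is that of Siegmund's corrected diffusion approximation \cite{Si}, which also governs killed diffusions in smooth domains \cite{GM}. For reflected diffusions in smooth domains, weak error bounds are given in \cite{CPS} for a projection scheme and in \cite{BGT,LST} for symmetrized schemes; the last paper also treats ergodic averages. These proofs use solutions of boundary value problems that are smooth on the closed domain, and such solutions are in general not available in a polyhedron. There the known estimates are pathwise, for Gaussian noise and of order $\sqrt{h\log(1/h)}$; see \cite{LR}, and \cite{BCGS} for a multilevel steady state algorithm built on them. They do not identify the bias.

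We now describe the model, which is that of \cite{BCR}. Let
\[
G=\{x\in\RR^m: z_i(x)\ge0,\ i=1,\dots,N\},\qquad z_i(x)=\langle x,n_i\rangle,\quad |n_i|=1,
\]
be a cone with nonempty interior, whose distinct $(m-1)$-dimensional faces are $F_i=G\cap\{z_i=0\}$. We allow $N>m$. The face $F_i$ carries a direction of constraint $d_i$, which we normalize by $\langle d_i,n_i\rangle=1$. Given a right continuous path $\psi$ with left limits and $\psi(0)\in G$, the Skorohod problem asks for a $G$-valued path $\phi=\psi+\sum_id_iL^i$, where $L^i$ is nondecreasing, starts at $0$, and increases only when $\phi\in F_i$. We write $\phi=\Gamma(\psi)$.

\begin{condition}\label{c:lip}
For every such $\psi$ there is exactly one such $\phi$, and $\Gamma$ is Lipschitz in the supremum norm, with constant $K\ge1$.
\end{condition}

\begin{condition}\label{c:S}
At each $x\in\partial G$ there is an inward normal $n$ such that $\langle n,d_i\rangle>0$ whenever $x\in F_i$.
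\end{condition}

For a standard Brownian motion $W$, the constrained diffusion is the solution of
\begin{equation}\label{sde}
X=\Gamma\Big(x+\int_0^\cdot b(X(s))\,ds+\int_0^\cdot\sigma(X(s))\,dW(s)\Big).
\end{equation}

\begin{condition}\label{c:coef}
The coefficients $b$ and $\sigma$ are bounded and Lipschitz, and $a=\sigma\sigma^T$ is uniformly positive definite.
\end{condition}

\begin{condition}\label{c:stab}
The values of $b$ lie in the cone generated by $-d_1,\dots,-d_N$, at a distance from its boundary that is bounded away from zero.
\end{condition}

Under these conditions $X$ has a unique invariant distribution $\nu$ \cite{ABD}. We write $P_t$ for its semigroup and $\cA=\langle b,\nabla\rangle+\frac12a:D^2$ for its generator, and $\partial_d$ for the derivative in the direction $d$. The set of \emph{edges} is $\Sigma=\bigcup_{i\ne j}F_i\cap F_j$. Balls are relative to $G$, so that $B(y,\rho)=\{x\in G:|x-y|<\rho\}$.

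\subsection{Numerical Scheme and Main Results}

The scheme starts from a fixed $X_0\in G$ and is given by
\begin{equation}\label{scheme}
\xi_k=\la_kb(X_{k-1})+\sqrt{\la_k}\,\sigma(X_{k-1})U_k,\qquad X_k=\Gamma(t\mapsto X_{k-1}+t\xi_k)(1).
\end{equation}
Put
\[
\La_n=\sum_{k=1}^n\la_k,\qquad \La_n^{(3/2)}=\sum_{k=1}^n\la_k^{3/2},\qquad \nu_n=\frac1{\La_n}\sum_{k=1}^n\la_k\delta_{X_{k-1}}.
\]

\begin{condition}\label{c:noise}
The $U_k$ are independent copies of a vector $U$ whose coordinates are independent, centered, sub-Gaussian and of variance one. The steps satisfy $\la_k\downarrow0$ and $\La_n\to\infty$.
\end{condition}

Conditions \ref{c:lip}--\ref{c:noise} are in force throughout. They are the hypotheses on the model and the scheme in the rate theorem of \cite{BCR}, with one addition: the steps are nonincreasing. We quote two stability results. There are $\theta\in(0,1]$ and $C,c>0$ such that
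\begin{gather}
\int e^{\theta|y|}\,|P_t(x,\cdot)-\nu|(dy)\le Ce^{C|x|-ct},\qquad \nu(e^{\theta|\cdot|})<\infty,\label{erg}\\
\sup_k\EE e^{\theta|X_k|}<\infty,\qquad \sup_n\nu_n(e^{\theta|\cdot|})<\infty\quad\text{a.s.}\label{mom}
\end{gather}
The first line is the geometric ergodicity theorem of \cite{BL}. The second is proved in \cite[Section 2.1]{BCR}.

For a test function $f$ define
\[
u=\int_0^\infty(P_tf-\nu(f))\,dt,\qquad s^2(f)=2\int(f-\nu(f))\,u\,d\nu .
\]
Let $\mu_i(A)=\EE_\nu\int_0^11_{A\setminus\Sigma}(X)\,dL^i$ be the stationary boundary measure on $F_i\setminus\Sigma$. Let $-H$ be the first strictly negative value of a random walk that starts at $0$ and has increments distributed as $\langle n_i,\sigma(x)U\rangle$, and put $\beta_i(x)=\EE H^2/(2\EE H)$. For Gaussian noise \cite{Si},
\[
\beta_i(x)=\beta_*\,|\sigma(x)^Tn_i|,\qquad \beta_*=-\zeta_R(1/2)/\sqrt{2\pi}\approx0.5826,
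\]
where $\zeta_R$ is the Riemann zeta function. The bias will be
\begin{equation}\label{bias}
\cB(f)=\int_G\cT u\,d\nu-\sum_{i=1}^N\int_{F_i}\beta_i\,\partial_{d_i}^2u\,d\mu_i,\qquad \cT u(x)=\tfrac16\EE\, D^3u(x)(\sigma(x)U)^{\otimes3}.
\end{equation}

\begin{theorem}\label{t:main}
There is a $\zeta>0$ with the following property. Let $f$ be locally Lipschitz with $|f|+|\nabla f|=O(e^{\zeta|x|})$. Then $u\in W^{3,p}_{\rm loc}(G\setminus\Sigma)$ for all $p<\infty$, the integrals in \eqref{bias} converge absolutely, and
\begin{equation}\label{exp}
\nu_n(f)-\nu(f)=\frac{M_n}{\La_n}+\cB_n\frac{\La_n^{(3/2)}}{\La_n},
\end{equation}
where $\cB_n\to\cB(f)$ a.s. and
\begin{equation}\label{clt}
\frac{M_n}{\sqrt{\La_n}}\Rightarrow\cN(0,s^2(f)),\qquad \limsup_{n\to\infty}\frac{\pm M_n}{\sqrt{2\La_n\log\log\La_n}}=s(f)\quad\text{a.s.}
\end{equation}
\end{theorem}

For Gaussian noise no smoothness of $f$ is needed. Write $\|f\|_\zeta=\sup_xe^{-\zeta|x|}|f(x)|$.

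\begin{theorem}\label{t:gauss}
Suppose that $U$ is Gaussian.

(a) There is a constant $C$ such that, for every Borel $f$ with $\|f\|_\zeta<\infty$, \eqref{exp} and \eqref{clt} hold with $\limsup_n|\cB_n|\le C\|f\|_\zeta$ a.s.

(b) The functional $\cB$ extends continuously in $\|\cdot\|_\zeta$ to all continuous $f$ with $f(x)=o(e^{\zeta|x|})$ at infinity. For these $f$ we have $\cB_n\to\cB(f)$ a.s.
\end{theorem}

Part (a) applies, for example, to tail probabilities. It gives a centered central limit theorem whenever $\La_n^{(3/2)}=o(\sqrt{\La_n})$, and an error of order $n^{-1/4}$ when $\la_k=k^{-1/2}$. For discontinuous $f$ we bound the bias but do not identify a limit.

\begin{corollary}\label{cor}
Let $f$ be as in Theorem \ref{t:main} or Theorem \ref{t:gauss}(b), and let $\La_n^{(3/2)}/\sqrt{\La_n}\to\tilde\la\in[0,\infty]$.

(a) If $\tilde\la<\infty$, then $\sqrt{\La_n}\,(\nu_n(f)-\nu(f))\Rightarrow\cN(\tilde\la\cB(f),s^2(f))$. In particular, for $\la_k=k^{-1/2}$,
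\[
n^{1/4}(\nu_n(f)-\nu(f))\Rightarrow\cN\big(2\cB(f),\,s^2(f)/2\big).
\]

(b) If $\tilde\la=\infty$, then $(\La_n/\La_n^{(3/2)})(\nu_n(f)-\nu(f))\to\cB(f)$ in probability.

\noindent Moreover, if $f$ is as in Theorem \ref{t:main} and $\cB(f)\ne0$, then no steps satisfying Condition \ref{c:noise} make $n^{1/4}(\nu_n(f)-\nu(f))$ tend to $0$ in probability. If the third moments of $U$ vanish, such an $f$ exists in every model.
\end{corollary}

For $f=\cA\phi$ as in \cite{BCR}, we have $u=-\phi$ up to a constant, and the condition $D^2\phi\,d_i=0$ removes the boundary term in \eqref{bias}. Parts (a) and (b) then give the limits found there. For constant coefficients the boundary term can be computed without knowing $u$.

\begin{theorem}\label{t:rbm}
Suppose that $b$ and $\sigma$ are constant and that the third moments of $U$ vanish. Let $w\in\RR^m$ satisfy $\langle w,n_i\rangle=\beta_i$ for all $i$; in the orthant, $w=(\beta_1,\dots,\beta_m)$. Then $\cB(f)=-\nu(\langle w,\nabla f\rangle)$ for every $f$ as in Theorem \ref{t:main}.
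\end{theorem}

The main difficulty lies at the edges. We show that $u$ is Lipschitz, but at distance $\rho$ from $\Sigma$ this gives only a bound of order $\rho^{-2}$ on $D^3u$, and the time spent at that distance need not be $O(\rho^2)$. We therefore estimate the product of the roughness of $u$ and the occupation time. Perturbing the driving path and using Condition \ref{c:lip} shows that $|\partial^2_{d_i}u|$ is integrable against the boundary local time. By unique continuation, this boundary quantity controls the distance from $u$ to affine functions. An iteration over scales, in the manner of the compactness method of Avellaneda and Lin \cite{AL}, turns integrability into geometric decay and transfers it to the scheme.

Section \ref{s:main} proves Theorem \ref{t:main}. Section \ref{s:gauss} proves Theorem \ref{t:gauss} and Corollary \ref{cor}. Section \ref{s:rbm} proves Theorem \ref{t:rbm} and compares it with the simulations in \cite{BCR}. A lemma on random walks is in the Appendix.

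\section{Proof of Theorem \ref{t:main}}\label{s:main}

Constants $C,c$ depend only on the geometry, the law of $U$, and the constants in Condition \ref{c:coef} and \eqref{erg}. Estimates that do not involve $u$ or $\nu$ make no use of Condition \ref{c:stab}, and they also hold when $G$ is a half space. The rescaling $x\mapsto x/\rho$, $t\mapsto t/\rho^2$ with $\rho\le1$ preserves $G$ and replaces the coefficients by $\rho b(\rho\,\cdot)$ and $\sigma(\rho\,\cdot)$. It therefore preserves the constants in Condition \ref{c:coef}.

\subsection{Occupation and gradient estimates}

Condition \ref{c:S} at the vertex gives one vector $n$ with $\langle n,d_i\rangle>0$ for all $i$. With Condition \ref{c:lip} this yields $\sum_iL^i(t)\le C\sup_{s\le t}|\psi(s)-\psi(0)|$ for every input $\psi$. Let $Z$ be either $X$ or the piecewise constant process that equals $X_k$ on $[\La_k,\La_{k+1})$. For $T\le4$, taken to be a grid time in the second case, it follows that
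\begin{equation}\label{basic}
\EE_x\exp\Big\{\frac q{\sqrt T}\Big(\sup_{t\le T}|Z(t)-x|+\sum_iL^i(T)\Big)\Big\}\le C_q\qquad\text{for all }q>0.
\end{equation}
Two solutions of \eqref{sde} with the same $W$ satisfy $\EE\sup_{t\le4}|X^x-X^{x'}|^2\le C|x-x'|^2$, and solutions depend continuously on the coefficients in the same sense. We also use the invariance principle: if the steps tend to $0$ and the starting points and coefficients converge uniformly, then the scheme and its constraining term $\sum d_iL^i$ converge jointly in law to those of the limiting diffusion. Indeed the inputs are tight, $\Gamma$ is continuous, and every limit solves \eqref{sde}.

An \emph{$h$-scheme}, for $h\le1$, is the scheme \eqref{scheme} with any starting point and with nonincreasing steps in $[h/2,h]$. We put $\ep=\sqrt h$. From now on $Z$ is an $h$-scheme or the diffusion, and for the diffusion we put $\ep=0$.

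Let $r(x)$ be the minimum of $1/2$ and the second smallest of the numbers $z_i(x)$, with $r=1/2$ if $N=1$. This function is $1$-Lipschitz and vanishes exactly on $\Sigma$. Let $\kk_s$ be the probability density on $\RR^m$ proportional to $e^{-|y|/s}$, and let $g*\kk_0=g$. The next lemma uses convex functions in the way of Krylov \cite[Chapter 2]{Kr}.

\begin{lemma}\label{l:occ}
For $\ep^2\le T\le2$, $s\ge\ep$, $s>0$ and $g\ge0$,
\[
\EE\int_0^Te^{-z_i(Z)/s}dt\le Cs\sqrt T,\qquad \EE\int_0^T\frac{dt}{r(Z)+\ep}\le C\sqrt T,\qquad \EE\int_0^Tg*\kk_\ep(Z)\,dt\le C\|g\|_{L^m}.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be convex and $1$-Lipschitz on $\RR^m$ and put $\Phi_s=\Phi*\kk_s$. Then $D^2\Phi_s(x+y)\ge e^{-|y|/s}D^2\Phi_s(x)$. For $\la\le s^2$, Taylor's formula gives
\[
\EE\Phi_s(x+\sqrt\la\,\sigma(x)U)-\Phi_s(x)\ge c\la\Delta\Phi_s(x).
\]
The drift and the reflection change $\Phi_s$ by at most their total variation. Summing over the steps, or using It\^o's formula, we obtain from \eqref{basic} that $\EE\int_0^T\Delta\Phi_s(Z)\,dt\le C\sqrt T$.

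For $\Phi=|z_i|$ we have $\Delta\Phi_s\ge cs^{-1}e^{-z_i/s}$ on $G$. For $\Phi=(z_i^2+z_j^2)^{1/2}$ with $i\ne j$ we have $\Delta\Phi\ge c/\Phi$, so $\Delta\Phi_s\ge c/(\Phi+s)$. This proves the first two bounds; for the diffusion let $s\downarrow0$ in the second.

For the third we may take $g$ continuous with compact support. By the Brenier--McCann theorem \cite[Theorems 2.12 and 4.8]{Vi}, there is a convex $\Phi$ whose gradient carries $g^mdx$ to Lebesgue measure on a centered ball, and $\det D^2\Phi=g^m$ a.e. on $\{g>0\}$. Then $|\nabla\Phi|\le C\|g\|_{L^m}$ and $\Delta\Phi\ge mg$ as distributions, and the bound follows.
\end{proof}

In particular $X$ spends no time on $\partial G$, and $\nu$ has a density.

We say that a continuous $v$ \emph{solves $\cA v=-f$} in a ball if $v(X(t))+\int_0^tf(X)\,ds$, stopped on leaving a compact subset of the ball, is a martingale for every starting point. If $b=0$, $f=0$ and $\sigma$ is constant, we call $v$ \emph{harmonic}.

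\begin{lemma}\label{l:grad}
Let $v$ solve $\cA v=-f$ in $B(y,\rho)$, where $\rho\le1$ and $f$ is continuous. Then the Lipschitz constant of $v$ on $B(y,\rho/2)$ is at most $C(\rho^{-1}\sup|v|+\rho\sup|f|)$.
\end{lemma}

\begin{proof}
After shrinking the ball slightly and rescaling, we may assume that $\rho=1$, that $f$ is continuous on $G$, and that $|v|,|f|\le1$. Put $V(t,x)=v(x)-\int_0^tP_sf(x)\,ds$ for $0<t\le1$. Then $V(t-s,X(s))$ is a local martingale in the ball, so $V$ is a classical solution of $\partial_tV=\cA V$ away from $\partial G$. For $\iota>0$ let
\[
M=\sup_{t,x,x'}\frac{\delta\,|V(t,x)-V(t,x')|}{|x-x'|+\iota}<\infty,\qquad \delta=\min(\sqrt t,\,1-|x-y|,\,1-|x'-y|).
\]
Fix $t,x,x'$ and a small $\eta$. Run $X^x$ and $X^{x'}$ with the same Brownian motion, and stop as soon as (i) both are at distance at least $\eta\delta$ from $\partial G$, or (ii) one has moved by $\delta/2$, or (iii) time $\eta\delta^2$ is reached. By \eqref{basic} and the first bound in Lemma \ref{l:occ}, (i) fails at the stopping time with probability at most $C\sqrt\eta$.

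If (i) holds, the interior estimate $|\nabla V|\le C/(\eta\delta)$ is valid on the segment between the two points, by convexity. Otherwise we use the definition of $M$, in which the weight is still at least $\delta/2$. Optional stopping and the Cauchy--Schwarz inequality give $M\le C/\eta+C\eta^{1/4}M$. For small $\eta$ this bounds $M$ independently of $\iota$. Let $\iota\downarrow0$ and $t=1$.

This bounds the Lipschitz constant of $V(1,\cdot)$. The same argument applies to $P_tf(x)$ in place of $V$, and after rescaling it gives $|\nabla P_tf|\le Ct^{-1/2}$. Hence $\int_0^1P_sf\,ds$ is Lipschitz, and so is $v$.
\end{proof}

Away from the edges, classical theory applies. In a thin spherical cap resting on a face, the problem $\cA w=-f$, with $\partial_{d_i}w=0$ on the flat part and continuous data on the curved part, has for Lipschitz $f$ a solution that is continuous on the closure and $C^2$ up to the open flat part \cite{Li1}. It\^o's formula identifies it with $v$. Now apply the $W^{2,p}$ estimates for the oblique derivative problem \cite{Li2} to tangential difference quotients, and use the equation for the remaining derivative. For locally Lipschitz $f$ this shows that $v\in W^{3,p}_{\rm loc}$ off $\Sigma$, that $\partial_{d_i}v=0$ on $F_i\setminus\Sigma$, and that
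\begin{equation}\label{ell}
\|v\|_{W^{3,p}(B(y,1/2))}\le C_p\big(\|v\|_{L^\infty(B(y,1))}+\|f\|_{W^{1,\infty}(B(y,1))}\big)
\end{equation}
if $B(y,1)$ meets at most one face. Harmonic functions are smooth off $\Sigma$. We fix $p=2m^2$, so that $W^{3,p}\subset C^{2,1/2}$. Note that
\begin{equation}\label{normal}
\nabla\partial_{d_i}v=(\partial^2_{d_i}v)\,n_i\qquad\text{on }F_i\setminus\Sigma .
\end{equation}

\subsection{Estimates near the edges}

Call an affine function $\ell$ \emph{admissible} in a ball if $\partial_{d_i}\ell=0$ for every face $F_i$ that meets the ball. Define
\[
\omega_v(x,\rho)=\min_{\ell\text{ admissible}}\ \sup_{B(x,\rho)}|v-\ell|,\qquad e_k^v(x)=8^k\omega_v(x,2^{-k})\,1_{\{r(x)<2^{-k}\}}.
\]
The quantity $\omega_v$ is a seminorm in $v$, and it increases with the ball. Put $\pi_x(g)=\EE_x\int_0^\infty e^{-\kappa t}g(Z(t))\,dt$, where by \eqref{basic} we can fix $\kappa$ so that $\pi_x(e^{|\cdot|})\le Ce^{|x|}$.

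Let $\ep\le\rho\le1$. A \emph{visit} to $(y,\rho)$ begins when $Z$ is in $\bar B(y,\rho)$. It ends at the first time, a grid time for the scheme, at which time $\rho^2$ has elapsed or $Z$ is outside $B(y,4\rho)$. For the scheme it also ends after any step with $K|\xi_l|\ge\rho$. The next visit begins as soon as $Z$ is again in $\bar B(y,\rho)$. By \eqref{basic}, the duration $\tau$ of a visit satisfies $\tau\le2\rho^2$ and $\EE\tau\ge c\rho^2$. Let $\cV_x(y,\rho)$ be the expectation of the sum of $e^{-\kappa t}$ over the starting times $t$ of the visits. For a $\rho/2$-separated set $Y$ the balls $B(y,4\rho)$ have bounded overlap, so for $g\ge0$
\begin{equation}\label{visit}
\sum_{y\in Y}\rho^2\,\cV_x(y,\rho)\inf_{B(y,4\rho)}g\le C\pi_x(g).
\end{equation}

In compactness arguments with balls $B(y_n,R)$ of fixed radius, we may assume that $y_n$ converges. Indeed, along a subsequence, $z_i(y_n)$ converges for $i$ in some set $I$ and tends to infinity for $i\notin I$. Let $y_n'$ be the orthogonal projection of $y_n$ on $\{z_i=0,\ i\in I\}$. Then $y_n-y_n'$ converges. For a fixed large $n_0$, translation by $y'_{n_0}-y'_n$ preserves the ball, its faces and the function $r$ on it, and makes the centers converge. The translated coefficients are extended to $G$ by projecting on the closed ball.

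The next lemma is the central estimate.

\begin{lemma}\label{l:key}
There is a constant $C_0$ such that, if $v$ is harmonic in $B(x_*,10)$ and $|v|\le1$, then
\[
\sum_{k\ge0}\EE_x\int_0^1\big(e_k^v1_{B(x_*,2)}\big)(X(t))\,dt\le C_0\qquad\text{for all }x\in G.
\]
\end{lemma}

\begin{proof}
Put $dA=\sum_i|\partial_{d_i}^2v|(X)1_{\{X\notin\Sigma\}}\,dL^i$.

\emph{Step 1.} We show that
\begin{equation}\label{var}
\EE_x\int_0^\infty e^{-\kappa t}1_{B(x_*,3)}(X)\,dA\le C.
\end{equation}
Since $\cV_x(y,1)\le C$, it suffices to bound $\EE A(\tau)$ for one visit to $(y,1)$ with $y\in B(x_*,3)$, starting from a point $x$ at time $0$.

Let $Q$ be a compact subset of $\bigcup_i\{x'\in\bar B(y,4)\cap F_i\setminus\Sigma:\partial_{d_i}^2v(x')\ne0\}$. Choose $\delta>0$ so that, within distance $\delta$ of a point of $Q\cap F_i$, there is no other face and $\partial_{d_i}^2v$ keeps its sign. Let $s_1$ be the hitting time of $Q$. Let $s_1'$ be the first later time at which $X$ has moved by $\delta$ or $\tau$ is reached, let $s_2$ be the next hitting time of $Q$, and so on. Keep the intervals with $l\le n$ and $s_l<\tau$. If $X(s_l)\in F_i$, put $w_l=\pm d_i$, with the sign of $\partial_{d_i}^2v(X(s_l))$. It\^o's formula for $\partial_{w_l}v$ gives
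\begin{equation}\label{ito}
\EE\sum_l\big(A(s_l')-A(s_l)\big)=\EE\sum_l\big\langle w_l,\nabla v(X(s_l'))-\nabla v(X(s_l))\big\rangle .
\end{equation}

For almost every $t_0>0$, all the points $X(s_l+t_0)$ and $X(s_l'+t_0)$ are a.s. interior points, by Fubini's theorem. For such a $t_0$ put
\[
w(t)=\sum_lw_l1_{\{s_l+t_0\le t<s_l'+t_0\}},\qquad X^\iota=\Gamma(x+\sigma W+\iota w).
\]
The intervals are disjoint, so Condition \ref{c:lip} gives $|X^\iota-X|\le C\iota$ with $C$ independent of $n$. Let $\tau'>\tau$ be the minimum of $2$ and the exit time of $X$ from $B(y,5)$. Between the jumps of $w$ the process $X^\iota$ solves \eqref{sde}. Hence, for small $\iota$,
\[
\EE\sum_{t\le\tau'}\big(v(X^\iota(t))-v(X^\iota(t-))\big)=\EE v(X^\iota(\tau'))-v(x)=\EE\big[v(X^\iota(\tau'))-v(X(\tau'))\big].
\]
By Lemma \ref{l:grad} the right side is at most $C\iota$ in absolute value. Divide by $\iota$, let $\iota\downarrow0$, and then let $t_0\downarrow0$. There are at most $2n$ jumps, and $\nabla v$ is bounded and continuous off $\Sigma$. So the left side converges to the negative of the right side of \eqref{ito}, which is therefore at most $C$. Letting $n$ and $Q$ increase proves \eqref{var}.

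\emph{Step 2.} There is a constant $C_1$ with the following property. For every $J$ there is an $\eta\in(0,1/2)$ such that, for every bounded $v$ harmonic in $B(y,5)$ and every visit to $(y,1)$,
\begin{equation}\label{onescale}
\EE\int_0^\tau\sum_{j=1}^J\big(e_j^v1_{\bar B(y,1)}\big)(X)\,dt\le C_1\omega_v(y,5)+\eta^{-1}\EE\int_0^\tau1_{\{r(X)>\eta\}}\,dA .
\end{equation}
Fix $C_1$, to be chosen below, and suppose that this fails for some $J$. Take counterexamples $v_n$ with $\eta_n\to0$. After subtracting admissible functions and normalizing, $\sup|v_n|=\omega_{v_n}(y_n,5)=1$. The left sides are bounded, so the last expectation in \eqref{onescale} tends to $0$. Along a subsequence, the centers, starting points and matrices $\sigma_n$ converge. By Lemma \ref{l:grad} and \eqref{ell}, we may also assume that $v_n\to v$ locally uniformly in $B(y,5)$, and locally in $C^2$ off $\Sigma$.

Let $x_0\in B(y,4)\cap F_i\setminus\Sigma$. Consider the input that moves along a segment from the limiting starting point to $x_0$ in time $1/2$, and then moves with velocity $-d_i$. Its image under $\Gamma$ stays at $x_0$ during $[1/2,1]$, while $L^i$ increases by $1/2$. Brownian motion follows a thin tube around this input with probability bounded below. By Condition \ref{c:lip}, the expected increase of $L^i$ before $\tau$ in any given neighborhood of $x_0$ is therefore bounded below for large $n$. It follows that $\partial_{d_i}^2v(x_0)=0$.

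By \eqref{normal}, $\partial_{d_i}v$ now has zero Cauchy data on an open part of $F_i$. It solves an elliptic equation with constant coefficients, so its extension by zero across that part is analytic. Thus $\partial_{d_i}v=0$ throughout the interior of $B(y,4)$, for every face $F_i$ meeting this ball.

Let $x$ be an interior point of $B(y,3)$, and fix a short vector $e$ in the interior of $G$. Then $\Gamma(t\mapsto x-te)(1)=x-e+q$, where $|q|\le1/2$ and $q$ is a combination of the $d_i$ of faces meeting $B(y,4)$. The point $x+q$ lies in $G+e$, so it is at distance at least $c$ from $\partial G$. Since $\partial_qv=0$, interior estimates give $|D^2v(x)|=|D^2v(x+q)|\le C$. The tangent affine functions of $v$ are admissible. Hence, on $\bar B(y_n,1)$,
\[
\sum_{j=1}^Je_j^{v_n}\le C\sum_{j\ge1}2^j1_{\{r<2^{-j}\}}+o(1)\le C/r+o(1).
\]
By Lemma \ref{l:occ}, the left side of \eqref{onescale} is at most $C'+o(1)$, with $C'$ independent of $J$. For $C_1=C'+1$ this is a contradiction.

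\emph{Step 3.} Return to the function $v$ of the lemma, and put $\alpha_k=\pi_x(e_k^v1_{B(x_*,2+2^{-k})})\le C8^k$. Let $k\ge4$ and $\rho=2^{-k}$. Let $Y$ be a maximal $\rho$-separated subset of $B(x_*,2+\rho)\cap\{r<\rho\}$. Apply \eqref{onescale}, rescaled by $\rho$, to every visit to $(y,\rho)$ with $y\in Y$. The first term on its right side becomes $C_1\rho^{-1}\omega_v(y,5\rho)$, which is at most $C\rho^2e^v_{k-4}$ on $B(y,4\rho)$. By \eqref{visit},
\[
\alpha_{k+1}+\dots+\alpha_{k+J}\le C_2\alpha_{k-4}+\frac C\eta\,\EE_x\int_0^\infty e^{-\kappa t}1_{\{\eta\rho<r(X)\le5\rho\}}1_{B(x_*,3)}(X)\,dA,
\]
where $C_2$ does not depend on $J$. Fix $J\ge2C_2$ and sum over $4\le k\le n$. By \eqref{var} the last terms have a bounded sum. Hence $J\sum_{k=J+4}^{n}\alpha_k\le C_2\sum_{k=0}^{n}\alpha_k+C$, and so $\sum_k\alpha_k\le C$.
\end{proof}

We turn to the Poisson equation. Put $\Theta(x)=e^{\theta|x|/8}$. By \eqref{erg} and H\"older's inequality, we can fix $\zeta\in(0,\theta/8]$ such that
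\[
\int e^{\zeta|y|}\,|P_t(x,\cdot)-\nu|(dy)\le C\Theta(x)e^{-ct}.
\]
Let $f$ be continuous, with $\nu(f)=0$ and $\|f\|_\zeta\le1$. Then $u$ solves $\cA u=-f$ in $G$, and Lemma \ref{l:grad} gives $|u|+|\nabla u|\le C\Theta$.

Let $\rho\le1$, and let $\ell$ attain $\omega_u(y,\rho)$. Constants are admissible, and $B(y,\rho)$ contains a Euclidean ball of radius $c\rho$. Hence $|\nabla\ell|\le C\Theta(y)$. So $u-\ell$ solves an equation in $B(y,\rho)$ whose right side is bounded by $C\Theta(y)$, and
\begin{equation}\label{flat}
|\nabla(u-\ell)|\le C\big(\rho^{-1}\omega_u(y,\rho)+\rho\,\Theta(y)\big)\qquad\text{on }B(y,\rho/2).
\end{equation}
Put $\hat e_k=e_k^u+2^k\Theta1_{\{r<2^{-k}\}}$ for $k\ge0$, and $\hat e_k=\hat e_0$ for $k<0$. Note that $\Theta\le\hat e_0\le C\Theta$.

\begin{proposition}\label{p:edge}
There is a $\gamma\in(0,1)$ such that, for the diffusion and for every $h$-scheme,
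\[
\pi_x(\hat e_k)\le C2^{-\gamma k}\Theta(x)\qquad\text{whenever }2^{-k}\ge\ep .
\]
\end{proposition}

\begin{proof}
We claim that for every $J$ there is an $\eta\in(0,2^{-J-4})$ such that, if $\rho=2^{-k}\le\eta$ and $\ep\le\eta\rho$, every visit to $(y,\rho)$ satisfies
\begin{equation}\label{transfer}
\EE\int_0^\tau\sum_{j=1}^J\big(e^u_{k+j}1_{\bar B(y,\rho)}\big)(Z)\,dt\le9C_0\rho^{-1}\Omega,\qquad \Omega=\omega_u(y,10\rho)+\eta^{-1}\rho^2\Theta(y).
\end{equation}
If not, take counterexamples with $\eta_n\to0$, in which $f$ may also vary. Rescale them to $\rho=1$, and let $v_n$ be the rescaled function $(u-\ell)/\Omega$, where $\ell$ attains $\omega_u(y,10\rho)$. Then $|v_n|\le1$ on $B(y_n,10)$, and $v_n$ solves an equation there with right side $O(\eta_n)$.

Along a subsequence the centers and starting points converge, the drifts and steps tend to $0$, and the diffusion coefficients tend to a constant. By Lemma \ref{l:grad} we may assume that $v_n\to v$ locally uniformly. Passing to the limit in the martingale property shows that $v$ is harmonic in $B(y,10)$. If $x_n\to x\in B(y,2)$, then $\limsup e_j^{v_n}(x_n)\le8e_{j-1}^v(x)$. By the invariance principle, Fatou's lemma and Lemma \ref{l:key}, the rescaled left side of \eqref{transfer} has upper limit at most $8C_0$. This contradiction proves the claim.

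Next, $\sum_{j\le J}2^{k+j}1_{\{r<2^{-k-j}\}}\le C/(r+\ep)$. By Lemma \ref{l:occ}, the expected integral of this function over a visit is at most $C\rho$. Put
\[
\alpha_k=\pi_x\big(e_k^u+\eta^{-1}2^k\Theta1_{\{r<2^{-k}\}}\big).
\]
Sum over the visits to the points of a maximal $\rho$-separated subset of $\{r<\rho\}$. By \eqref{visit},
\[
\alpha_{k+1}+\dots+\alpha_{k+J}\le C_3\alpha_{k-4}\qquad\text{if }\ep/\eta\le2^{-k}\le\eta,
\]
where $C_3$ does not depend on $J$. Fix $J\ge2C_3$. Then one of $\alpha_{k+1},\dots,\alpha_{k+J}$ is at most $\alpha_{k-4}/2$. Since also $\alpha_{k+1}\le8\alpha_k$ and $\alpha_0\le C\Theta(x)$, the result follows with $\gamma=1/(J+4)$.
\end{proof}

\subsection{Estimates near a face}\label{s:face}

In this subsection $G$ is a half space $\{z\ge0\}$, and we drop the index $i$. A step of size $\la$ from $x$, with free increment $\xi$, leads to
\[
x'=x+\xi+Hd,\qquad H=(z(x+\xi))^- .
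\]
We have $H\le|\xi|$ and $\EE[|\xi|^j;\,|\xi|\ge z(x)]\le C_j\ep^je^{-z(x)/\ep}$. Sums over $l$ run along an $h$-scheme, up to any stopping index $n$ with $\La_n\le2$. A function inside such a sum is evaluated at $X_{l-1}$ and with $\la=\la_l$. Define the one step error
\[
\cE_\la^v(x)=\EE v(x')-v(x)-\la\cA v(x),
\]
and let $I_\la^v(x)$ be the same expression with $x+\xi$ in place of $x'$.

\begin{lemma}\label{l:taylor}
Let $v\in W^{3,p}(\RR^m)$, with norm $\|v\|$. Then $\EE\sum_l|I_\la^v|\le C\ep\|v\|$, and this also holds along an $h$-scheme in the original cone. If $\partial_dv=0$ on $\{z=0\}$, then
\begin{equation}\label{split}
\cE_\la^v(x)=I_\la^v(x)-\tfrac12\partial_d^2v(x)\,\EE H^2+O\big(\|v\|\,h\sqrt\ep\,e^{-z(x)/\ep}\big),
\end{equation}
and $\EE\sum_l|\cE_\la^v|\le C\ep\|v\|$.
\end{lemma}

\begin{proof}
By Morrey's inequality, the remainder of the second order Taylor expansion of $v(x+\xi)$ is at most $C|\xi|^{5/2}$ times the $L^{2m}$ norm of $D^3v$ on the Euclidean ball of radius $|\xi|$ about $x$. Therefore
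\[
|I_\la^v|\le Ch\ep\,\big(|D^3v|^{2m}*\kk_\ep\big)^{1/(2m)}+Ch^2\|D^2v\|_\infty .
\]
The first claim follows from H\"older's inequality and the third bound in Lemma \ref{l:occ}.

If $H>0$, then $\partial_dv(x')=0$. Hence $v(x')-v(x+\xi)=-\frac12H^2\partial_d^2v(x'')$ for some $x''$ with $|x''-x|\le C|\xi|$. Since $v\in C^{2,1/2}$, this gives \eqref{split}. The last claim follows from the first bound in Lemma \ref{l:occ}.
\end{proof}

The ladder heights enter through the following averaging lemma.

\begin{lemma}\label{l:over}
Let $\ep\le\rho\le1$, and let $\phi$ satisfy $|\phi|\le1$ and have Lipschitz constant at most $1/\rho$. Then
\[
\Big|\EE\sum_l\phi\cdot\big(H_l^2-2\sqrt{\la_l}\,\beta H_l\big)\Big|\le C\ep(\ep/\rho)^{1/50}.
\]
\end{lemma}

\begin{proof}
Let $q_l$ be the $l$th summand and let $J\ge1$. Replacing each $q_l$ by $J^{-1}(q_l+\dots+q_{l+J-1})$ changes the expected sum by $O(Jh)$.

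Condition on $X_{l-1}=x$. Compare the next $J$ steps with the reflected walk that starts at $z(x)$ and has increments $\sqrt{\la_l}\,z(\sigma(x)U_{l+j})$. Put
\[
\Upsilon=\sum_{j<J}(1+|U_{l+j}|),\qquad \delta_l=(\la_l-\la_{l+J})/h .
\]
The scheme moves by at most $C\ep\Upsilon$. Corresponding overshoots of the two walks differ by at most $C\ep\Upsilon^2(\ep+\delta_l)$, and all of them vanish unless $z(x)\le C\ep\Upsilon$. By Lemma \ref{l:ladder}, $\beta$ is bounded and H\"older continuous of order $1/5$. So passing to the comparison walk, and freezing $\phi$, $\beta$ and $\la$, changes each $q_{l+j}$ by at most
\[
Ch\Upsilon^3\big((\ep/\rho)^{1/5}+\delta_l\big)1_{\{z(x)\le C\ep\Upsilon\}}.
\]
The variable $\Upsilon/J$ has exponential moments of all orders, uniformly in $J$. Applying Lemma \ref{l:ladder} to the comparison walk, we find
\[
\frac1J\Big|\EE\Big[\sum_{j<J}q_{l+j}\,\Big|\,X_{l-1}=x\Big]\Big|\le\frac{Ch}Je^{-z(x)/(\ep\sqrt J)}+ChJ^3\big((\ep/\rho)^{1/5}+\delta_l\big)e^{-z(x)/(\ep J)} .
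\]
Sum over $l$, using Lemma \ref{l:occ} and $\sum_l\delta_l\le J$. The total is at most $C\ep(J^{-1/2}+J^4(\ep/\rho)^{1/5})$. Take $J=\lceil(\rho/\ep)^{1/25}\rceil$.
\end{proof}

\subsection{Identification of the bias}\label{s:bias}

We return to the cone. Let $f$ be locally Lipschitz, with $\nu(f)=0$, $\|f\|_\zeta\le1$ and $\|\nabla f\|_\zeta\le1$. For a step of \eqref{scheme} from $x$ to $x'$, put $\cE^u_\la(x)=\EE u(x')-u(x)+\la f(x)$.

For $k\ge0$ let $\rho_k=2^{-k-6}$, and let $Y_k$ be a maximal $\rho_k/2$-separated subset of $\{2^{-k-1}\le r<2^{-k}\}$. Take a partition of unity $(\psi_y)$ on $G\setminus\Sigma$ such that, for $y\in Y_k$, the function $\psi_y$ is supported in $\bar B(y,\rho_k)$ and has Lipschitz constant at most $C/\rho_k$.

Let $y\in Y_k$ and $\rho=\rho_k$, and let $i$ minimize $z_i(y)$. Within distance $32\rho$ of $y$, the cone coincides with the half space $\{z_i\ge0\}$. Let $\ell_y$ attain $\omega_u(y,32\rho)$, and define on this half space
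\[
v_y=\chi_y\cdot(u-\ell_y),\qquad \Omega_y=\omega_u(y,32\rho)+\rho^2\Theta(y).
\]
Here $\chi_y$ is a smooth cutoff at scale $\rho$. It equals $1$ on $B(y,2\rho)$, vanishes outside $B(y,8\rho)$, and is constant in the direction $d_i$ near $\{z_i=0\}$. Thus $\partial_{d_i}v_y=0$ on $\{z_i=0\}$. By \eqref{flat} and \eqref{ell}, after extending $v_y$ to $\RR^m$ for the second bound,
\begin{gather}
|v_y|+\rho|\nabla v_y|+\rho^2|\cA v_y|\le C\Omega_y,\label{v1}\\
\|v_y(\rho\,\cdot)\|_{W^{3,p}}\le C\Omega_y .\label{v3}
\end{gather}
On $B(y,4\rho)$ we have $\Omega_y\le C\rho^3\hat e_{k-1}$. So \eqref{visit} and Proposition \ref{p:edge} give
\begin{equation}\label{whitney}
\sum_{y\in Y_k}\rho_k^{-1}\Omega_y\,\cV_x(y,\rho_k)\le C2^{-\gamma k}\Theta(x)\qquad\text{if }\rho_k\ge\ep .
\end{equation}
Let $h\le2^{-12}$, and let $k_*$ be the largest $k$ with $\rho_k\ge\ep$. Below, $\cE^{v_y}_\la$ is computed in the half space attached to $y$. The constants in \eqref{v1}, \eqref{whitney} and the next lemma do not depend on the bound for $\nabla f$.

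\begin{lemma}\label{l:local}
For an $h$-scheme and $\La_n\le2$,
\[
\EE_x\sum_{l\le n}\Big|\cE_\la^u-\sum_{k\le k_*}\sum_{y\in Y_k}\psi_y\cE_\la^{v_y}\Big|\le C\ep^{1+\gamma}\Theta(x).
\]
\end{lemma}

\begin{proof}
Put $R=\ep^4\sum_{j=0}^{k_*}2^j\hat e_j$. By Proposition \ref{p:edge}, $h^{-1}\pi_x(R)\le C\ep^{1+\gamma}\Theta(x)$. It therefore suffices to bound the summand pointwise by $CR$.

For a step from $x$ write $\Delta^u=u(x')-u(x)-\langle\nabla u(x),\xi\rangle$. If $x\in\Sigma$, let $\nabla u(x)$ be any limit of gradients at interior points tending to $x$. We first show that
\begin{equation}\label{long}
\EE\big[|\Delta^u|;\ r(x)<\max(65K|\xi|,2^{-k_*})\big]\le CR(x).
\end{equation}
The event $\{65K|\xi|\ge1\}$ contributes at most $C\ep^4\Theta(x)$. Otherwise let $j$ be the largest integer in $[0,k_*]$ with $2^{-j}>65K|\xi|$. A given value of $j$ has probability at most $C(\ep2^j)^4$. On the event in \eqref{long} we have $r(x)<2^{-j}$. The constrained path of the step stays within $K|\xi|$ of $x$, so $\Delta^\ell=0$ for every $\ell$ admissible in $B(x,2^{-j})$. Hence \eqref{flat} gives $|\Delta^u|\le C8^{-j}\hat e_j(x)$, and \eqref{long} follows.

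If $r(x)<2^{-k_*}$, we obtain $|\cE_\la^u(x)|\le CR(x)+Ch\Theta(x)\le CR(x)$. This covers all points at which the $\psi_y$ with $k\le k_*$ do not sum to one.

Now let $\psi_y(x)>0$, where $y\in Y_k$ and $k\le k_*$. Define $\Delta^{v_y}$ with the half space step. Since $D^2u(x)=D^2v_y(x)$, we have $\cE_\la^u(x)-\cE_\la^{v_y}(x)=\EE(\Delta^u-\Delta^{v_y})$. The integrand vanishes if $K|\xi|<\rho_k$. If $K|\xi|\ge\rho_k$, then $r(x)<65K|\xi|$, so \eqref{long} controls $\Delta^u$. By \eqref{v1}, the contribution of $\Delta^{v_y}$ on this event is at most $C\Omega_y(\ep/\rho_k)^4\le CR(x)$.
\end{proof}

Define
\[
\mathsf b(x)=\EE_x\Big[\int_0^1\cT u(X)\,dt-\sum_i\int_0^1\big(1_{\Sigma^c}\beta_i\partial_{d_i}^2u\big)(X)\,dL^i\Big].
\]
On the support of $\psi_y$, the derivatives of $u$ of order two and three are those of $v_y$. By \eqref{v3}, Lemma \ref{l:occ} and \eqref{basic}, one visit to $(y,\rho_k)$ contributes at most $C\Omega_y/\rho_k$ to the expectation of $\int\psi_y(|D^3u|\,dt+|D^2u|\sum_idL^i)$. So \eqref{whitney} shows that the integrals defining $\mathsf b(x)$ converge absolutely, with bound $C\Theta(x)$. Integrating against $\nu$, we see that the integrals in \eqref{bias} converge absolutely and that $\nu(\mathsf b)=\cB(f)$.

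\begin{proposition}\label{p:unit}
(a) For an $h$-scheme and $\La_n\le2$, we have $\EE_x\sum_{l\le n}|\cE_\la^u|\le C\ep\Theta(x)$.

(b) Consider a sequence of $h$-schemes and indices $n$ with $h\to0$, $\la_n/h\to1$ and $\La_n\to1$, whose starting points converge to $x$. Then $\ep^{-1}\EE\sum_{l\le n}\cE_\la^u\to\mathsf b(x)$.
\end{proposition}

\begin{proof}
(a) Before the end of a visit to $(y,\rho_k)$, the scheme coincides with the scheme in the half space. By Lemma \ref{l:taylor}, rescaled by $\rho_k$, and by \eqref{v3}, the visit contributes at most $C\Omega_y\ep/\rho_k$ to $\EE\sum_l\psi_y|\cE_\la^{v_y}|$. Now use \eqref{whitney} and Lemma \ref{l:local}.

(b) After division by $\ep$, the terms with $k>k_0$ contribute $O(2^{-\gamma k_0})$. For fixed $k_0$, the terms with $|y|$ large contribute uniformly little, by \eqref{visit} and the bound $\pi_x(e^{|\cdot|})\le Ce^{|x|}$. The same is true for $\mathsf b$. It is therefore enough to treat one $y$. We write $\psi=\psi_y$ and $v=v_y$, and use \eqref{split}, whose last term is negligible by Lemma \ref{l:occ}.

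For $v\in C_c^\infty(\RR^m)$, Taylor's formula and the invariance principle give
\[
\ep^{-1}\EE\sum_l\psi I_\la^v\to\EE_x\int_0^1(\psi\cT v)(X)\,dt .
\]
Both sides are bounded by a constant times $\|v\|_{W^{3,p}}$, so the convergence holds for all $v\in W^{3,p}$.

It remains to show that, for continuous $\phi$ supported in $\bar B(y,\rho_k)$,
\begin{equation}\label{Hlim}
\ep^{-1}\EE\sum_l\phi H_l^2\to2\,\EE_x\int_0^1(\phi\beta_i)(X)\,dL^i,\qquad H_l=(z_i(X_{l-1}+\xi_l))^- .
\end{equation}
Both sides are at most $C\sup|\phi|$, so we may take $\phi$ Lipschitz. The expected number of visits before time $2$ is bounded. Applying Lemma \ref{l:over} to each of them, we may replace the left side by $2\EE\sum_l\phi\beta_iH_l$. With probability $1-O(\ep^q)$ for every $q$, no step has $K|\xi_l|\ge\rho_k$. On that event, whenever $\phi(X_{l-1})\ne0$, the overshoot $H_l$ is the increment of the $n_i$-component of the constraining term. This term converges jointly with the scheme, and its total variation is bounded in $L^2$ by \eqref{basic}. Since $\phi\beta_i$ is continuous, \eqref{Hlim} follows.
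\end{proof}

\subsection{Completion of the proof}\label{s:end}

Let $l_j=\min\{l:\La_l\ge j\}$, $\hat X_j=X_{l_j}$, $\cG_j=\sigma(U_1,\dots,U_{l_j})$ and $h_j=\la_{l_j+1}$. The $j$th block consists of the steps with $l_j<l\le l_{j+1}$. They lie in $[h_{j+1},h_j]$, and their sum tends to $1$. Finitely many initial blocks play no role. Put
\[
\Xi_j=u(\hat X_{j+1})-u(\hat X_j)+\sum_{l_j<l\le l_{j+1}}\la_lf(X_{l-1}).
\]
By \eqref{mom}, the variables $u(\hat X_j)$ and the block sums of $\la_l|f(X_{l-1})|$ have bounded fourth moments. The Borel--Cantelli lemma gives, for $l_J\le n<l_{J+1}$,
\begin{equation}\label{tele}
\La_n\nu_n(f)=\sum_{j<J}\Xi_j+o(\sqrt J)\qquad\text{a.s.}
\end{equation}

We need a law of large numbers for $\hat X_j$. By \eqref{basic}, $\Theta^4(\hat X_j)$ is at most a constant times the conditional expectation, given $\cG_j$, of the block sum of $\la_l\Theta^4(X_{l-1})$. So \eqref{mom} and the strong law for martingales show that the averages of $\Theta^4(\hat X_j)$ are a.s. bounded. The transition kernels of $\hat X_j$ converge weakly to $P_1$, locally uniformly in the starting point. A second use of the martingale strong law shows that, a.s., every limit point of $J^{-1}\sum_{j<J}\delta_{\hat X_j}$ is invariant for $P_1$. By \eqref{erg} it equals $\nu$. Consequently
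\begin{equation}\label{lln}
\frac1J\sum_{j<J}\phi_j(\hat X_j)\to\nu(\phi)\qquad\text{a.s.}
\end{equation}
whenever $|\phi_j|\le C\Theta^2$ and $\phi_j$ converges locally uniformly to a continuous $\phi$.

Write $\EE[\Xi_j|\cG_j]=\sqrt{h_j}\,\mathsf b_j(\hat X_j)$. This is the expected sum of the errors $\cE_\la^u$ over the block. Split the block into stretches with steps in $(2^{-i-1}h_j,2^{-i}h_j]$, $i\ge0$, and apply Proposition \ref{p:unit}(a) to each. Summing a geometric series gives $|\mathsf b_j|\le C\Theta$.

Since $\sum_j(\sqrt{h_j}-\sqrt{h_{j+1}})<\infty$, there are $\eta_j\downarrow0$ such that $\sqrt{h_j}$ is summable over the indices with $h_{j+1}<(1-\eta_j)h_j$. By \eqref{mom} these indices contribute $O(1)$ to $\sum_j\EE[\Xi_j|\cG_j]$, a.s. Proposition \ref{p:unit}(b) shows that $\mathsf b$ is continuous, and that $\mathsf b_j\to\mathsf b$ locally uniformly along the other indices. The weights $\sqrt{h_j}$ are nonincreasing, so \eqref{lln} and summation by parts give
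\begin{equation}\label{drift}
\sum_{j<J}\EE[\Xi_j|\cG_j]=(\cB(f)+o(1))\sum_{j<J}\sqrt{h_j}+O(1)=(\cB(f)+o(1))\La_n^{(3/2)}+O(1)\quad\text{a.s.}
\end{equation}

Finally, ${\rm Var}(\Xi_j|\cG_j)=\mathsf v_j(\hat X_j)$ with $\mathsf v_j\le C\Theta^2$. By the invariance principle, $\mathsf v_j$ converges locally uniformly to
\[
\mathsf v(x)=\EE_x\Big(u(X(1))-u(x)+\int_0^1f(X)\,dt\Big)^2 .
\]
Orthogonality of martingale increments gives $\nu(\mathsf v)=\lim_{t\to\infty}t^{-1}\EE_\nu(\int_0^tf(X)\,ds)^2=s^2(f)$. The martingale $\sum_{j<J}(\Xi_j-\EE[\Xi_j|\cG_j])$ has increments with bounded fourth moments. By Skorohod embedding \cite[Appendix I]{HH} it can be represented as $W(T_J)$ for a real Brownian motion $W$, and \eqref{lln} gives $T_J/J\to s^2(f)$ a.s. It therefore obeys the central limit theorem and the law of the iterated logarithm. Let $M_n$ be this martingale plus the term $o(\sqrt J)$ in \eqref{tele} and the term $O(1)$ in \eqref{drift}. This proves Theorem \ref{t:main}. \qed

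\section{Proofs of Theorem \ref{t:gauss} and Corollary \ref{cor}}\label{s:gauss}

For rough $f$ the errors $\cE_\la^u$ are too large to be summed in absolute value. The following replacement for Lemma \ref{l:taylor} exploits their cancellation. We use the setting of Section \ref{s:face}.

\begin{lemma}\label{l:gauss}
Let $U$ be Gaussian. Let $v\in C^{2,1/2}$ on the half space be supported in a ball of radius $8$, with $\partial_dv=0$ on the boundary and $|v|,|\cA v|\le1$. Let $\psi$ be $1$-Lipschitz with $|\psi|\le1$. Then $|\EE\sum_l\psi\cE_\la^v|\le C\ep$.
\end{lemma}

\begin{proof}
After a linear change of variables, $x=(x^\circ,z)$ and $d$ is the last basis vector. The a priori estimate for the Neumann problem gives $\|v\|_{W^{2,p}}+\|\nabla v\|_\infty\le C$. Let $g=-\cA v$ on the half space and $g=0$ outside. Put $v^\circ=v(\cdot,0)$, and extend $v$ to $z<0$ by $v(x)=v^\circ(x^\circ)$. The extension is $C^{1,1}$, and $v(x')=v(x+\xi)$.

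Let $\xi(s)=sb(x)+\sigma(x)W(s)$ and $y_s=x+\xi(s)$, and let $\cA_x$ be $\cA$ with its coefficients frozen at $x$. By It\^o's formula, $\cE_\la^v(x)=E_1+E_2+E_3$, where
\begin{gather*}
E_1=\int_0^\la\EE[(\cA_x-\cA)v(y_s);\,z(y_s)>0]\,ds,\qquad E_2=\la g(x)-\int_0^\la\EE g(y_s)\,ds,\\
E_3=\int_0^\la\EE[\cA_xv(y_s);\,z(y_s)<0]\,ds .
\end{gather*}
Call a term \emph{harmless} if it is $O(h\ep+he^{-z/\ep}+\la_l-\la_{l+1})$. By Lemma \ref{l:occ}, harmless terms have expected sum $O(\ep)$.

\emph{Step 1: the term $E_1$.} H\"older's inequality with the Gaussian density gives
\[
|E_1|\le Ch\ep\big(1+((|D^2v|^{2m}1_{\{z>0\}})*\kk_\ep)^{1/(2m)}(x)\big).
\]
As in Lemma \ref{l:taylor}, the expected sum is $O(\ep)$.

\emph{Step 2: the term $E_2$.} For a covariance matrix $Q$ let $N_s=\cN(0,sQ)$, and define the signed measure
\[
\mathfrak m^Q=\tfrac12\delta_0+\sum_{j\ge0}\Big(\tfrac12(N_j+N_{j+1})-\int_j^{j+1}N_s\,ds\Big).
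\]
For $j\ge1$ the $j$th term equals $\frac12\int_j^{j+1}(s-j)(j+1-s)\,\partial_s^2N_s\,ds$. This term and its derivative in $Q$ have total variation $O(j^{-2})$, for $Q$ in a compact set of positive definite matrices. So $\mathfrak m^Q$ is bounded and Lipschitz in $Q$ on such a set, in total variation. These norms are unchanged when all covariances are multiplied by $h$. Telescoping gives $(\delta_0-N_1)*\mathfrak m^Q=\delta_0-\int_0^1N_s\,ds$.

Put $c_l(x)=\la_l\psi(x)(\mathfrak m^{\la_la(x)}*g)(x)=O(h)$. We claim that
\[
\psi(x)E_2=c_l(x)-\EE[c_{l+1}(X_l)\,|\,X_{l-1}=x]+\text{a harmless term}.
\]
Indeed, it is harmless to replace $\la_{l+1}$, $\psi(X_l)$, $a(X_l)$ by $\la_l$, $\psi(x)$, $a(x)$, and then $X_l$ by $x+\xi$. Removing the drift changes the law of $\xi(s)$ by $O(\ep)$ in total variation, which is also harmless. After these changes the identity is exact. The sum over $l$ now telescopes, and its expectation is $O(\ep)$.

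\emph{Step 3: reduction of $E_3$.} Fix a boundary point $x_0$. On the half ball of radius $\rho\le1$ about $x_0$, the $L^p$ mean of $a(x_0):D^2v$ is at most $C(1+\rho^{1-m/p})\le C$. So $v$ is within $C\rho^2$ there of a solution of the homogeneous Neumann problem for $a(x_0):D^2$. Let $\rho^2\varphi(\rho)$ be the uniform distance, on this half ball, from $v$ to the polynomials of degree at most two that solve that problem. Third derivative estimates for constant coefficients give $\varphi(t\rho)\le Ct\varphi(\rho)+Ct^{-2}$ for $t\le1/2$. Iterating with a small fixed $t$ shows that $\varphi\le C$.

Thus the third differences of $v^\circ$ with increment $y$ are $O(|y|^2)$. Equivalently, the Littlewood--Paley decomposition $v^\circ=\sum_{j\ge0}v_j$ satisfies $\|v_j\|_\infty\le C4^{-j}$, where for $j\ge1$ the spectrum of $v_j$ lies in an annulus of radius comparable to $2^j$. By Bernstein's inequality, $|D^2v_j|\le C$ and $|D^3v_j|\le C2^j$.

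For $z<0$, $\cA_xv$ is a bounded function plus $\frac12\sum_{j\ge1}\sum_{i,k<m}a_{ik}(x)\partial_{ik}v_j$. Also $\PP(z(y_s)<0)\le Ce^{-z(x)/\ep}$. Given $z(y_s)$, the vector $y_s^\circ$ is Gaussian with covariance at least $cs$ times the identity. So the conditional expectation of $\partial_{ik}v_j(y_s^\circ)$ is $O(\min(1,4^{-j}/s))$. Since
\[
\sum_{2^{-j}<\ep}\int_0^h\min(1,4^{-j}/s)\,ds\le Ch,
\]
the terms with $2^{-j}<\ep$ are harmless. In the other terms we may replace $y_s^\circ$ by $x^\circ$, because $\sum_{2^{-j}\ge\ep}2^j|\xi(s)|\le C|\xi(s)|/\ep$. It\^o's formula for $(z^-)^2$ gives
\[
a_{mm}(x)\int_0^\la\PP(z(y_s)<0)\,ds=\EE H^2+O(h\ep e^{-z(x)/\ep}).
\]
Only $O(\log(2/\ep))$ values of $j$ remain, so this last error is harmless too.

Put $\rho=2^{-j}\ge\ep$, $q=\partial_{ik}v_j$ and $\phi_0=\psi a_{ik}/a_{mm}$. We will show that
\begin{equation}\label{LP}
\Big|\EE\sum_l\phi_0\,q\,H_l^2\Big|\le C\ep\big((\ep/\rho)^{1/50}+\sqrt\rho\big).
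\end{equation}
The sum of the right side over dyadic $\rho\in[\ep,1]$ is $O(\ep)$, so this will finish the proof. For Gaussian noise $\beta$ is Lipschitz, and hence so is $\phi=\beta\phi_0$. By Lemma \ref{l:over}, and summation by parts for the monotone weights $\sqrt{\la_l}$, \eqref{LP} follows once we show, for all stopping indices, that
\begin{equation}\label{osc}
\Big|\EE\sum_l\phi\,q\,H_l\Big|\le C\big(\sqrt\rho+\ep/\rho\big).
\end{equation}

\emph{Step 4: proof of \eqref{osc}.} For a constant matrix $a$, the problem $a:D^2w=0$ on $\{z>0\}$, $\partial_zw=q$ on $\{z=0\}$ is solved by applying to $q$ the Fourier multiplier $-e^{-z\mu(\eta)}/\mu(\eta)$. Here $\mu(\eta)$ is the root with positive real part for which $e^{\mathrm i\langle\eta,x^\circ\rangle-z\mu(\eta)}$ solves the equation. It is smooth and homogeneous of degree one in $\eta\ne0$, and ${\rm Re}\,\mu(\eta)\ge c|\eta|$. Since $q$ is bounded and has its spectrum where $|\eta|\asymp1/\rho$,
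\begin{equation}\label{wb}
|D^kw|\le C\rho^{1-k}e^{-cz/\rho},\qquad k=0,1,2,3.
\end{equation}
Take a smooth partition of unity $(\chi_\alpha)$ at scale $\sqrt\rho$, and points $x_\alpha$ in the supports. Let $w_\alpha$ be the solution above for $a(x_\alpha)$, and now put $w=\sum_\alpha\phi(x_\alpha)\chi_\alpha w_\alpha$. This function satisfies \eqref{wb}, and
\[
|\cA w|\le C\rho^{-1/2}e^{-cz/\rho},\qquad |\partial_zw-\phi q|\le C\sqrt\rho\quad\text{on }\{z=0\}.
\]
If $H>0$ then $z(x)\le|\xi|$. So Taylor's formula gives
\[
\EE w(x')-w(x)=\big((\phi q)(x)+O(\sqrt\rho)\big)\EE H+O\Big(h\Big(\frac1{\sqrt\rho}+\frac\ep{\rho^2}\Big)e^{-cz/\rho}+\frac h\rho e^{-z/\ep}\Big).
\]
Sum over $l$, and use $|w|\le C\rho$, the bound $\EE\sum_lH_l\le C$ from \eqref{basic}, and Lemma \ref{l:occ}. This proves \eqref{osc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gauss}]
First let $f$ be locally Lipschitz. In the proof of Proposition \ref{p:unit}(a), use Lemma \ref{l:gauss} and \eqref{v1} in place of Lemma \ref{l:taylor} and \eqref{v3}. They bound the absolute value of the conditional expectation of the sum over each visit. With \eqref{whitney} and Lemma \ref{l:local} we obtain, for every $h$-scheme with $h\le2^{-12}$ and $\La_n\le2$,
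\begin{equation}\label{tv}
\Big|\EE_x\Big[u(X_n)-u(x)+\sum_{l\le n}\la_l\big(f(X_{l-1})-\nu(f)\big)\Big]\Big|\le C\ep\,\Theta(x)\|f\|_\zeta .
\end{equation}
The expectation is the integral of $f$ against a signed measure whose variation integrates $e^{\zeta|\cdot|}$. Hence \eqref{tv} holds for all Borel $f$ with $\|f\|_\zeta<\infty$. For the same reason the local Lipschitz bound on $u$ extends to these $f$.

Take $\nu(f)=0$ and follow Section \ref{s:end}. By \eqref{tv} we have $|\mathsf b_j|\le C\Theta\|f\|_\zeta$. Applying \eqref{lln} to $\Theta$ gives the bound on $\cB_n$ in (a).

To obtain \eqref{clt} we must check that $\mathsf v_j(x_j)\to\mathsf v(x)$ when $x_j\to x$. Let $g$ be Borel with $\|g\|_\zeta<\infty$. Its Poisson solution is continuous. So \eqref{tv}, summed over the stretches of a block, and the invariance principle show that the expected block sum of $\la_lg(X_{l-1})$ tends to $\EE_x\int_0^1g(X)\,dt$. Apply this to $g=|f-f'|$, where $f'$ is continuous with compact support and makes this limit small. It follows that $\Xi_j$, given $\hat X_j=x_j$, converges in law to $u(X(1))-u(x)+\int_0^1f(X)\,dt$. The fourth moments are bounded, so the variances converge. This proves (a).

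By \eqref{tv} and Proposition \ref{p:unit}(b), $|\cB(f)|\le C\|f\|_\zeta$ for $f$ as in Theorem \ref{t:main}. Compactly supported Lipschitz functions are dense in the class considered in (b). Since $\mathsf b_j$ is linear in $f$ and bounded by $C\Theta\|f\|_\zeta$, \eqref{drift} extends to that class. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Parts (a) and (b) follow from \eqref{exp}, and they also hold along subsequences. For $\la_k=k^{-1/2}$ we have $\La_n\sim2n^{1/2}$ and $\La_n^{(3/2)}\sim4n^{1/4}$.

Let $f$ be as in Theorem \ref{t:main}, with $\cB(f)\ne0$. Then $u$ is not constant. It\^o's formula in the interior gives $s^2(f)\ge\nu(|\sigma^T\nabla u|^2)$. The tube argument in the proof of Lemma \ref{l:key} shows that $\nu$ has support $G$ and that $\mu_i$ has support $F_i$. Hence $s(f)>0$. Put $\delta_n=\max(\La_n^{-1/2},\La_n^{(3/2)}/\La_n)$. Along a subsequence, $(\nu_n(f)-\nu(f))/\delta_n$ converges to a law with no atom at $0$. H\"older's inequality gives $\La_n^{(3/2)}\ge\La_n^{3/2}n^{-1/2}$, so $\delta_n\ge n^{-1/4}$. This proves the lower bound.

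Finally, suppose that the third moments vanish. Let $\psi\ge0$ be a smooth bump supported near a point of $F_i\setminus\Sigma$, and put $f=-\cA(z_i^2\psi)$. Then $u=z_i^2\psi$ up to a constant, and $\cB(f)=-2\mu_i(\beta_i\psi)<0$.
\end{proof}

\section{Reflected Brownian Motions and Numerical Results}\label{s:rbm}

\subsection{Proof of Theorem \ref{t:rbm}}

Normalize $f$ as in Section \ref{s:bias}. Here $\cT u=0$ and the $\beta_i$ are constants, so it suffices to prove that
\begin{equation}\label{ibp}
\nu(\nabla f)=\sum_i\mu_i(\partial_{d_i}^2u)\,n_i .
\end{equation}
We avoid the edges by translating $u$ inward; a related one-sided smoothing is used in \cite{LZ}. Let $e$ be an interior point of $G$ with $|e|\le1/4$, and let $s=2^{-n}$. The function $u(\cdot+se)$ is $C^2$ on a neighborhood of $G$. It\^o's formula under $\PP_\nu$ gives
\[
s^{-1}\nu\big(f(\cdot+se)\big)=\sum_i\EE_\nu\int_0^1s^{-1}\partial_{d_i}u(X+se)\,dL^i .
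\]
Since $\nu(f)=0$ and $\nu$ has a density, the left side tends to $\nu(\partial_ef)$.

Let $x\in F_i$. If $r(x)<s$, then \eqref{flat} bounds the integrand on the right by $C2^{-n}\hat e_n(x)$. If $2^{-k-1}\le r(x)<2^{-k}$ with $k<n$, then \eqref{ell} bounds it by $C2^{-k}\hat e_k(x)$. During one visit to $(y,2^{-k})$ the expected increase of $L^i$ is $O(2^{-k})$. So \eqref{visit} and Proposition \ref{p:edge} give
\[
2^{-k}\,\EE_\nu\int_0^1\hat e_k(X)\,dL^i\le C\int\pi_x(\hat e_{k-3})\,\nu(dx)\le C2^{-\gamma k}.
\]
Thus the contribution of $\{r<s\}$ tends to $0$, and dominated convergence applies to the rest. By \eqref{normal}, the right side tends to $\sum_i\langle e,n_i\rangle\mu_i(\partial_{d_i}^2u)$. The vectors $e$ fill an open set, so \eqref{ibp} follows. \qed

If in addition $f$ is $C^1$, the bias is removed by using the average
\[
\frac1{\La_n}\sum_{k=1}^n\la_kf\big(X_{k-1}+\sqrt{\la_k}\,w\big).
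\]
Indeed, $\nu_n(\partial_wf)\to\nu(\partial_wf)$ a.s., by weak convergence of $\nu_n$ and \eqref{mom}. By Taylor's formula and summation by parts, the average above exceeds $\nu_n(f)$ by $(\nu(\partial_wf)+o(1))\La_n^{(3/2)}/\La_n+O(1/\La_n)$. It therefore satisfies \eqref{exp} and \eqref{clt} with $\cB_n\to0$.

\subsection{Comparison with reported simulations}

We ran no new simulations, but the results can be compared with those in \cite[Section 4.2]{BCR}. In a two dimensional example, the exponent $\alpha=1/2$ was found there to be the best for $f(x)=x_1$ among the steps $k^{-\alpha}$ tried. For symmetric noise Theorem \ref{t:rbm} gives $\cB(f)=-\beta_1\ne0$, so Corollary \ref{cor} explains this finding.

Their eight dimensional example uses $\la_k=k^{-1/2}$ and $n=10^7$, for which $\La_n^{(3/2)}/\La_n\approx0.0350$. With identity covariance and Gaussian noise, the predicted bias of a first moment is $-0.0350\,\beta_*\approx-0.020$. The reported error is $0.163-0.182=-0.019$. The much larger errors reported for positive correlations are not explained by this bias. We observe that if the stated covariance matrix is used as $\sigma$ rather than as $\sigma\sigma^T$, the five predicted values are $0.129$, $0.137$, $0.161$, $0.413$, $3.279$, against the reported $0.131$, $0.137$, $0.163$, $0.414$, $3.205$. We cannot confirm how that experiment was coded.

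\appendix
\section{Appendix}

Fix a face, and write $\beta=\beta_i$. Let $\Delta_l=\langle n_i,\sigma(x)U_l\rangle$, and consider the reflected walk
\[
S_0=z\ge0,\qquad S_l=(S_{l-1}+\Delta_l)^+,\qquad H_l=(S_{l-1}+\Delta_l)^- .
\]

\begin{lemma}\label{l:ladder}
The function $\beta$ is bounded and H\"older continuous of order $1/5$. For all $x$, $z$ and $J\ge1$,
\[
\Big|\EE_z\sum_{l\le J}\big(H_l^2-2\beta(x)H_l\big)\Big|\le Ce^{-z/\sqrt J}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first $l$ with $H_l>0$; it is finite a.s. Let $\Psi(z)=e^{-z}$ for $z\ge0$ and $\Psi(z)=1-z$ for $z<0$. This function is convex. For $z\ge0$, keeping only the positive jumps gives
\[
\EE\Psi(z+\Delta_1)-\Psi(z)\ge ce^{-z}\ge c'\,\EE\big((z+\Delta_1)^-\big)^4 .
\]
Summing up to $\tau\wedge n$ yields $\EE_z[H_\tau^4;\tau\le n]\le C(1+\EE_z[H_\tau;\tau\le n])$. Hence $\EE_zH_\tau^4\le C$, uniformly in $x$ and $z$.

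Put $\chi(z)=\EE_z(H_\tau^2-2\beta H_\tau)$. Then $|\chi|\le C(1+\beta)$, and $\chi(0)=0$ by the definition of $\beta$. The Markov property gives $\chi(z)=\EE_z[H_1^2-2\beta H_1+\chi(S_1)]$. Let $m_k=\EE_0\sum_{l\le J}H_l^k$. It follows that
\[
|m_2-2\beta m_1|=|\EE_0\chi(S_J)|\le C(1+\beta).
\]
We have $m_2\le CJ$ and $m_1\ge\EE(\Delta_1+\dots+\Delta_J)^-\ge c\sqrt J$. Taking one large $J$ shows that $\beta\le C$. Then $|\beta-m_2/(2m_1)|\le CJ^{-1/2}$ for all $J$. The functions $m_1$ and $m_2$ are Lipschitz in $x$ with constant $CJ^2$. Therefore $|\beta(x)-\beta(x')|\le C(J^{-1/2}+J^2|x-x'|)$, and optimizing in $J$ gives the H\"older bound.

Finally, condition at time $\tau$, when the walk is at $0$. The expectation in the lemma is at most $C\EE_z[1+H_\tau^2;\tau\le J]\le C\PP_z(\tau\le J)^{1/2}$ in absolute value. By the sub-Gaussian maximal inequality, this is at most $Ce^{-cz^2/J}\le C'e^{-z/\sqrt J}$.
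\end{proof}

\end{document}
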